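# Periodic Chern–Simons–Higgs vortices for every vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the relativistic non-Abelian Chern–Simons–Higgs vortex equations for an arbitrary simple Lie algebra of rank $n$, on a flat torus or any closed surface. Han, Lin and Yang obtained one solution for large coupling $\lambda$. We prove that, for any $N\ge1$ prescribed vortices, there are at least $2^n$ solutions, one for each vacuum, as soon as $\lambda\ge CN^2$. The constant does not depend on the vortices, and the order $N^2$ is optimal on every flat torus. Every solution is close to exactly one vacuum, at an $L^1$ distance of exact order $1/\lambda$. We also prove the Palais–Smale condition in every rank, which answers a question of Han and Tarantello.

## 1. Introduction

### 1.1. The problem

Let $\Omega$ be a closed connected Riemannian surface. The doubly periodic problem is the case of a flat torus. We consider

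$$
\Delta u_i=\lambda\Big(\sum_{j,k=1}^nK_{kj}K_{ji}e^{u_j}e^{u_k}-\sum_{j=1}^nK_{ji}e^{u_j}\Big)+4\pi\mu_i,\qquad i=1,\dots,n. \tag{1}
$$

Here $\lambda>0$, and $\mu_i=\sum_p m_{i,p}\delta_p$ is a finite sum with $m_{i,p}\ge0$. The multiplicities are integers in the physical problem, but we allow real ones. Put $N_i=\mu_i(\Omega)$ and $N=\sum_iN_i$, and let $Z$ be the set of vortex points. We always assume $N>0$. Individual $N_i$ may vanish.

Our hypothesis on $K$ is that of [HLY]:

**(H)** $L:=K^T=PS$, where $P=\operatorname{diag}(P_1,\dots,P_n)$ with $P_i>0$, the matrix $S$ is symmetric positive definite, $S_{ij}\le0$ for $i\ne j$, and all entries of $S^{-1}$ are positive.

The Cartan matrix of every simple Lie algebra satisfies (H); see [LT, HLY]. Let $\mathbf 1=(1,\dots,1)^T$ and $R=L^{-1}\mathbf 1$. Replacing $(P,S)$ by $(tP,S/t)$, we normalize

$$
\sum_j R_j/P_j=1,\qquad\text{and set}\qquad \kappa=\max_jP_jK_{jj}.
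$$

Write $U=(e^{u_1},\dots,e^{u_n})^T$. For $I\subset\{1,\dots,n\}$, define the *vacuum* $\xi^I\in\mathbb R^n$ by

$$
(L\xi^I)_j=1\quad(j\in I),\qquad \xi^I_j=0\quad(j\notin I).
$$

These are the $2^n$ values of $U$ at which the nonlinearity in (1) vanishes. Solutions that approach $\xi^{\{1,\dots,n\}}=R$ as $\lambda\to\infty$ are called *topological*. Those that approach $\xi^\emptyset=0$ are *non-topological*, and those that approach another vacuum are of *mixed type*.

### 1.2. Previous results

To our knowledge, the best existence results for (1) on a torus are the following.

* **Rank one.** Caffarelli and Yang [CY] found a solution for $\lambda$ above a critical value, and Tarantello [T] found a second. Choe and Kim [CK] classified the behaviour of solutions as $\lambda\to\infty$.
* **Rank two.** For $SU(3)$ and large $\lambda$, Nolasco and Tarantello [NT] found two solutions for arbitrary vortices. When $N=1$, they found a solution for each vacuum. Han and Tarantello [HT1] extended the multiplicity theory to a class of $2\times2$ matrices containing the rank-two Cartan matrices. For $SU(3)$, under further hypotheses, Lin and Yan [LY] constructed bubbling solutions, and Fan, Lee and Lin [FLL] constructed solutions of mixed type.
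* **Arbitrary rank.** Han and Yang [HY] treated $SU(n+1)$, and Han, Lin and Yang [HLY] treated all $K$ satisfying (H). They obtained one solution for $\lambda$ above an unquantified constant depending on the vortices, with $U\to R$ in $L^2$ as $\lambda\to\infty$. They also gave a necessary lower bound on $\lambda$ that is linear in the $N_i$.
* **Ranks three to five.** Han and Tarantello [HT2] obtained two solutions for $SU(n+1)$ with $n=3,4,5$. The restriction comes from the Palais–Smale condition, which they left open for $n\ge6$.

### 1.3. New results

**Theorem 1.** *Assume (H). There are constants $C_0,C_1,c_1>0$, depending only on $\Omega$ and $K$, such that the following holds for all vortex data and all*

$$
\lambda\ge C_0(N+N^2). \tag{2}
$$

**(a) Classification.** *Every solution of (1) satisfies $\sum_ie^{u_i}/P_i\le1$ on $\Omega$. There is exactly one $I\subset\{1,\dots,n\}$, called the type of the solution, such that*

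$$
\frac{c_1N}{\lambda}\le\int_\Omega|U-\xi^I|\le\frac{C_1(N+N^2)}{\lambda}. \tag{3}
$$

**(b) Existence.** *Every type occurs, so (1) has at least $2^n$ solutions. The solutions of type $I$ have total Leray–Schauder degree $(-1)^{n-|I|}$, for the fixed point map of Section 4.*

**(c) Exponential convergence.** *Fix the vortex data and a compact set $E\subset\Omega\setminus Z$. There is $a>0$ such that, for all sufficiently large $\lambda$, every solution of type $\{1,\dots,n\}$ satisfies $|u_i-\log R_i|\le e^{-a\sqrt\lambda}$ on $E$ for all $i$.*

For $E_8$, for example, this gives 256 solutions in place of one. Since $U$ is bounded, (3) gives $\int|U-\xi^I|^q=O(1/\lambda)$ for fixed vortex data and every $1\le q<\infty$. The quantized integrals of [HLY] hold for all these solutions, by integration of (1).

**Theorem 2 (optimality).** *Assume (H).*

**(a)** *Let $\Omega$ be a flat torus of diameter $d$, and let the multiplicities be integers. Suppose there are a point $p$ and an integer $m\ge1$ with $m_{i,p}\ge m$ for all $i$. If (1) has a solution, then*

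$$
\lambda\ge \frac{m^2}{\kappa d^2}.
$$

**(b)** *On that torus, let $\Lambda(N)$ be the infimum of all $\Lambda>0$ such that (1) is solvable for every $\lambda>\Lambda$ and all integer vortex data of total number $N$. Then*

$$
\frac{\lfloor N/n\rfloor^2}{\kappa d^2}\le\Lambda(N)\le2C_0N^2 .
$$

**(c)** *For every $\Omega$ and $K$ there are data with real multiplicities, satisfying (2), for which (1) has exactly $2^n$ solutions.*

Let $u_i^0$ be the mean-zero solution of $\Delta u_i^0=4\pi\mu_i-4\pi N_i/|\Omega|$, and write $u=u^0+v$. Put

$$
A=P^{-1}S^{-1}P^{-1},\qquad \beta=\frac{4\pi}{|\Omega|}L^{-1}(N_1,\dots,N_n)^T .
$$

Up to a translation of $v$ and normalizing constants, the action functional of [HLY, HT2] on $H^1(\Omega;\mathbb R^n)$ is

$$
\mathcal J(v)=\int_\Omega\Big(\frac12\sum_{i,j}A_{ij}\nabla v_i\cdot\nabla v_j+\frac\lambda2(U-R)^TS(U-R)+(P^{-1}\beta)\cdot v\Big).
$$

**Theorem 3.** *Assume (H). For every $n$ and every $\lambda>0$, each sequence with $\mathcal J'(v^k)\to0$ in $H^{-1}$ has a subsequence converging in $H^1$. In particular, $\mathcal J$ satisfies the Palais–Smale condition.*

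We do not claim that the solution of a given type is unique, or that $2^n$ is optimal for integer multiplicities.

### 1.4. Method

The works [HY, HLY, HT2] start from constrained minimization. We instead estimate all solutions. The starting point is the Bogomol'nyi energy formula of the underlying field theory (see [D]), which we derive directly from (1). It bounds a multi-well energy by $4\pi N$. The Modica–Mortola argument [Mo] shows that a macroscopic interface between two vacua costs energy of order $\sqrt\lambda$. Hence the solution set splits into $2^n$ separated parts when $\lambda\gg N+N^2$.

This splitting survives the deformation $(\lambda,\mu)\mapsto(s\lambda,s\mu)$, $0<s\le1$. Letting $s\to0$, as in Mawhin's continuation method [Ma], reduces the degree of each part to the sign of a determinant. Theorem 2(a) uses the classical sweeping form of the maximum principle. Theorem 3 uses the exponential estimate of Brezis and Merle [BM].

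## 2. Preliminaries

Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $\Omega$ and $K$. A bar denotes the mean over $\Omega$. By (H),

$$
cN\le\beta_j\le CN\qquad\text{for every }j.
$$

### 2.1. Algebra

For $U\in\mathbb R^n$ define

$$
F_j(U)=U_j\big((LU)_j-1\big),\qquad \rho(U)=\sum_j\frac{U_j}{P_j},
$$

$$
W(U)=\sum_j\frac{U_j}{P_j}\big((LU)_j-1\big)^2,\qquad \sigma(U)=\sum_j\frac{U_j}{P_j}\,(LF(U))_j .
$$

Since $S=P^{-1}L$ is symmetric,

$$
\sigma=U^TSF=\sum_j\frac{(LU)_jF_j}{P_j}=W+\sum_j\frac{F_j}{P_j}. \tag{4}
$$

We write $U_I$ and $L_{II}$ for subvectors and principal submatrices.

**Lemma 4.**

(i) *We have $\xi_j^I>0$ for $j\in I$ and $(L\xi^I)_j\le0$ for $j\notin I$. The zeros of $F$ are the $2^n$ distinct points $\xi^I$, and $\operatorname{sign}\det DF(\xi^I)=(-1)^{n-|I|}$.*

(ii) *We have $\kappa\ge1$. For $U\in[0,\infty)^n$,*

$$
\sigma\ge\rho^2(\rho-1)\ \text{ if }\rho\ge1,\qquad \sigma\ge-\kappa\rho^2(1-\rho)\ \text{ if }\rho\le1 .
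$$

*Proof.* (i) The matrix $S_{II}$ is positive definite, so $\xi^I$ is well defined. The vector $x=\xi^I_I$ solves $S_{II}x=y$ with $y_j=1/P_j>0$. Split $x=x^+-x^-$ into positive and negative parts. Since the off-diagonal entries of $S$ are nonpositive,

$$
0\le x^-\cdot y=x^-\cdot S_{II}x^+-x^-\cdot S_{II}x^-\le-x^-\cdot S_{II}x^- .
$$

Hence $x^-=0$. It follows that $S_{jj}x_j\ge y_j>0$ for $j\in I$, and that $(L\xi^I)_j\le0$ for $j\notin I$. A zero of $F$ with support $I$ satisfies the equations defining $\xi^I$. Finally, $DF(\xi^I)$ is block triangular, with determinant

$$
\det L_{II}\ \prod_{j\in I}\xi_j^I\ \prod_{j\notin I}\big((L\xi^I)_j-1\big),
$$

and $\det L_{II}>0$.

(ii) We have $SR=P^{-1}\mathbf 1$, so $\rho=U^TSR$ and $R^TSR=1$. The Cauchy–Schwarz inequality and the sign condition on $S$ give

$$
\rho^2\le U^TSU\le\sum_jS_{jj}U_j^2\le\kappa\rho^2 .
$$

In particular $\kappa\ge1$. Let $U\ne0$. The weights $\theta_j=U_j/(P_j\rho)$ sum to one, and the number $t=\sum_j\theta_j(LU)_j=U^TSU/\rho$ lies in $[\rho,\kappa\rho]$. By (4) and Jensen's inequality,

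$$
\sigma/\rho=\sum_j\theta_j(LU)_j\big((LU)_j-1\big)\ge t(t-1).
$$

If $\rho\ge1$, this is at least $\rho(\rho-1)$. If $\rho\le1$, it is at least $-t(1-\rho)\ge-\kappa\rho(1-\rho)$. ∎

Let $\mathcal V$ be the set of vacua, and let $\mathcal B$ be the compact set $\{U\in[0,\infty)^n:\rho(U)\le1\}$. Fix $\delta>0$, depending only on $K$, such that:

* distinct vacua are more than $4\delta$ apart;
* $F$ is a diffeomorphism of each open ball $B(\xi^I,2\delta)$ onto its image;
* on that ball, $U_j\ge\xi_j^I/2$ for $j\in I$, and $(LU)_j\le1/2$ for $j\notin I$.

Let $U\in\mathcal B\cap B(\xi^I,2\delta)$ and $y=U-\xi^I$. Then $W(U)\ge c(|(Ly)_I|^2+|y_{I^c}|)$. Since $L_{II}$ is invertible, $|y_I|\le C|(Ly)_I|+C|y_{I^c}|$. Therefore

$$
W(U)\ge c\big(|y_I|^2+|y_{I^c}|\big)\qquad\text{on }\mathcal B\cap B(\xi^I,2\delta). \tag{5}
$$

On $\mathcal B$, the function $W$ is nonnegative and vanishes only at vacua. By compactness,

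$$
W\ge c\qquad\text{on }\mathcal B\setminus\bigcup_IB(\xi^I,\delta). \tag{6}
$$

### 2.2. Analysis

Let $Gf$ denote the mean-zero solution $w$ of $\Delta w=f-\bar f$. We use the following standard facts on closed surfaces.

* $G$ is bounded from $H^{-1}$ to $H^1$ and from $L^2$ to $H^2$. Its kernel is bounded in absolute value by $\frac1{2\pi}\log\frac{C}{\operatorname{dist}(x,y)}$.
* The Sobolev–Poincaré inequality $\|f-\bar f\|_2\le C\|\nabla f\|_1$.
* The Moser–Trudinger inequality $\int e^{w}\le C\exp(\|\nabla w\|_2^2/16\pi)$ for $\bar w=0$; see [F].

A *solution* of (1) is $u=u^0+v$, where $v\in H^1(\Omega;\mathbb R^n)$ is a weak solution of

$$
\Delta v=L\big(\lambda F(U)+\beta\big). \tag{7}
$$

By Moser–Trudinger and elliptic regularity, $v\in W^{2,q}$ for all $q<\infty$, and $v$ is smooth off $Z$.

In an isothermal coordinate $z$ centred at a vortex point $p$, the function $e^{u_i^0}$ is $|z|^{2m_{i,p}}$ times a smooth positive function. Hence $U\in W^{2,q}$ for some $q>1$. This space embeds in $C(\Omega)\cap W^{1,2q}$, so every smooth function of $U$ also lies in $W^{2,q}$. The Laplacian of such a function may therefore be computed pointwise off $Z$, and it has integral zero. For integer multiplicities, $v$ and $U$ are smooth on all of $\Omega$.

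Integrating (7), and using $\mathbf 1^TP^{-1}L^{-1}=R^TP^{-1}$, gives

$$
\lambda\,\overline{F(U)}=-\beta,\qquad \lambda\int_\Omega\sum_j\frac{F_j(U)}{P_j}=-4\pi\sum_j\frac{R_jN_j}{P_j}. \tag{8}
$$

Finally, put $h=\log\rho(U)$ and $\theta_j=U_j/(P_j\rho)$. Off $Z$, direct differentiation gives $\nabla h=\sum_j\theta_j\nabla u_j$ and

$$
\nabla\theta_j=\theta_j(\nabla u_j-\nabla h),\qquad \Delta h=\sum_j\theta_j\Delta u_j+\sum_j\theta_j|\nabla u_j-\nabla h|^2 . \tag{9}
$$

The identities (9) do not use the equation.

## 3. Estimates for all solutions

Define the energy density

$$
\mathcal E=\sum_j\frac{U_j}{P_j}|\nabla u_j|^2+\lambda W(U)\ge0 .
$$

**Proposition 5.** *For every $\lambda>0$ and all vortex data, every solution of (1) satisfies*

$$
\rho(U)\le1\quad\text{on }\Omega, \tag{10}
$$

$$
\int_\Omega\mathcal E=4\pi\sum_j\frac{R_jN_j}{P_j}\le4\pi N, \tag{11}
$$

$$
\lambda\int_\Omega\operatorname{dist}(U,\mathcal V)\le CN, \tag{12}
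$$

$$
\min_I\int_\Omega|U-\xi^I|\le\frac{C_1(N+N^2)}{\lambda}. \tag{13}
$$

*The constants depend only on $\Omega$ and $K$.*

*Proof.* **Step 1: (10) and (11).** Off $Z$ we have

$$
\Delta U_j=U_j|\nabla u_j|^2+\lambda U_j(LF)_j. \tag{14}
$$

Divide by $P_j$ and sum over $j$. By (4),

$$
\Delta\rho=\sum_j\frac{U_j}{P_j}|\nabla u_j|^2+\lambda\sigma=\mathcal E+\lambda\sum_j\frac{F_j}{P_j}. \tag{15}
$$

Multiplying by $(\rho-1)^+$ and using Lemma 4(ii), we obtain

$$
0\ge-\int|\nabla(\rho-1)^+|^2\ge\lambda\int\rho^2\big((\rho-1)^+\big)^2 .
$$

This proves (10). Integrating (15) and using (8) proves (11). In particular, $U$ takes values in $\mathcal B$, and $|\nabla U|^2\le C\mathcal E$.

**Step 2: (12).** For each $I$, fix $\chi_I\in C_c^\infty(B(\xi^I,2\delta))$ with $\chi_I=1$ on $B(\xi^I,\delta)$. For $I\neq\emptyset$ put

$$
\Gamma(U)=\chi_I(U)\,(U-\xi^I)_I,\qquad Y^I=\Gamma(U),\qquad Q=\operatorname{diag}(\xi^I_I)\,L_{II},
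$$

and put $Y^\emptyset=0$. We claim that

$$
\big|D\Gamma(U)\operatorname{diag}(U)LF(U)-Q^2\,\Gamma(U)\big|\le CW(U)\qquad\text{on }\mathcal B. \tag{16}
$$

On $B(\xi^I,\delta)$, write $y=U-\xi^I$. There $\Gamma=y_I$, and

$$
F_I=Qy_I+O(|y_I|^2+|y_{I^c}|),\qquad F_{I^c}=O(|y_{I^c}|).
$$

So the left side of (16) is $O(|y_I|^2+|y_{I^c}|)$, and (5) applies. Where $\delta\le|U-\xi^I|<2\delta$, the left side is bounded and (6) applies. Elsewhere it vanishes. This proves (16).

The chain rule, (14) and (16) now give

$$
|\Delta Y^I-\lambda Q^2Y^I|\le C\mathcal E .
$$

The matrix $Q$ is a positive diagonal matrix times $S_{II}$. It is therefore similar to a symmetric positive definite matrix. In an eigenbasis of $Q$, each component $w$ of $Y^I$ satisfies $|\Delta w-\lambda\nu^2w|\le C\mathcal E$, where $\nu>0$ is an eigenvalue of $Q$.

Multiply $\Delta w-\lambda\nu^2w$ by $-w/\sqrt{w^2+\epsilon}$, integrate, and let $\epsilon\to0$. The gradient term is nonnegative, so $\lambda\nu^2\|w\|_1\le C\int\mathcal E$. Thus $\lambda\|Y^I\|_1\le CN$.

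By (5) and (6),

$$
\operatorname{dist}(U,\mathcal V)\le\sum_I|Y^I|+CW(U).
$$

Together with (11), this proves (12).

**Step 3: (13).** Let $\Omega_I=\{x:|U(x)-\xi^I|<\delta\}$ and $\Omega_*=\Omega\setminus\bigcup_I\Omega_I$. By (12), $|\Omega_*|\le CN/\lambda$. If $|\Omega_*|>|\Omega|/2$, then $N/\lambda\ge c$, and (13) follows from (10).

Otherwise there is $I$ with $|\Omega_I|\ge2^{-n-1}|\Omega|$. Put $\phi=\chi_I(U)$. By (6), $W(U)\ge c$ wherever $D\chi_I(U)\neq0$. Hence

$$
|\nabla\phi|\le C\sqrt{W(U)}\,|\nabla U|\le C\lambda^{-1/2}\mathcal E .
$$

The Sobolev–Poincaré inequality and (11) give $\|\phi-\bar\phi\|_2^2\le CN^2/\lambda$. Since $\phi=1$ on $\Omega_I$, it follows that $|1-\bar\phi|^2\le CN^2/\lambda$. Therefore $\|1-\phi\|_2^2\le CN^2/\lambda$.

We have $\phi=0$ on $\Omega_{I'}$ for every $I'\ne I$. Thus $|\Omega\setminus\Omega_I|\le C(N+N^2)/\lambda$. Finally,

$$
\int_\Omega|U-\xi^I|\le\int_{\Omega_I}\operatorname{dist}(U,\mathcal V)+C|\Omega\setminus\Omega_I|\le\frac{C_1(N+N^2)}\lambda .\qquad∎
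$$

## 4. Proof of Theorem 1

### 4.1. The choice of $C_0$, and part (a)

Under (2) we have $|\beta|/\lambda\le C/C_0$. Each set $F(B(\xi^I,\delta))$ is a neighbourhood of $0$. So we can choose $C_0$, depending only on $\Omega$ and $K$, such that (2) implies

$$
\frac{C_1(N+N^2)}\lambda<\delta|\Omega|,\qquad -\frac\beta\lambda\in F\big(B(\xi^I,\delta)\big)\quad\text{for all }I. \tag{17}
$$

The pointwise bound in (a) is (10). The upper bound in (3) holds for some $I$ by (13). By (17), it holds for only one $I$, because the vacua are more than $4\delta$ apart. For the lower bound, note that $|F(U)|\le C|U-\xi^I|$ on $\mathcal B$, while $\int|F(U)|\ge cN/\lambda$ by (8). This proves (a).

### 4.2. Part (b)

Fix vortex data and $\lambda$ satisfying (2).

**The homotopy.** Let $X=C(\Omega;\mathbb R^n)$. For $(s,v)\in[0,1]\times X$ define

$$
U^s(v)=\big(e^{su_j^0+v_j}\big)_{j=1}^n,\qquad \Phi_s(v)=\lambda F(U^s(v))+\beta,
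$$

$$
T_s(v)=\bar v-\overline{\Phi_s(v)}+sL\,G\Phi_s(v).
$$

Each $u_j^0$ is bounded above and finite off $Z$. By dominated convergence, $U^s(v)$ and $\Phi_s(v)$ are continuous as maps from $[0,1]\times X$ to $L^2$. They are bounded on bounded sets. Since $H^2$ embeds compactly in $C(\Omega)$, the map $T:[0,1]\times X\to X$ is continuous and sends bounded sets to relatively compact sets.

Taking means shows that $v=T_s(v)$ if and only if

$$
\overline{\Phi_s(v)}=0\quad\text{and}\quad\Delta v=sL\Phi_s(v).
$$

For $s>0$, this says exactly that $su^0+v$ solves (1) with data $(s\lambda,s\mu)$. For $s=0$, it says that $v$ is constant and $F(e^v)=-\beta/\lambda$.

**Fixed points at $s=0$.** By (17) and the choice of $\delta$, the equation $F(\eta)=-\beta/\lambda$ has exactly one solution $\eta^I$ in $B(\xi^I,2\delta)$, and $\eta^I\in B(\xi^I,\delta)$. All its components are positive. For $j\in I$ this follows from the choice of $\delta$. For $j\notin I$ it follows from

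$$
\eta_j^I=\frac{\beta_j}{\lambda\,(1-(L\eta^I)_j)}>0 .
$$

So $v^I=(\log\eta^I_j)_j$ is a fixed point of $T_0$. It is the only one with $|e^v-\xi^I|\le\delta$.

**A uniform bound for $0<s\le1$.** Let $v=T_s(v)$ and $U=U^s(v)$. By (10), $U$ takes values in $\mathcal B$. Hence $\Phi_s(v)$ is bounded, and $\|v-\bar v\|_\infty\le M_1$ with $M_1$ independent of $s$ and $v$.

We have $|F_j(U)|\le CU_j$ and $\overline{F_j(U)}=-\beta_j/\lambda$. Therefore

$$
c\beta_j/\lambda\le\overline{U_j}\le C.
$$

Moreover, $1\le\overline{e^{su_j^0}}\le e^{\max u_j^0}$, where the lower bound is Jensen's inequality. Thus

$$
e^{\bar v_j-M_1}\le\overline{U_j}\le e^{\bar v_j+M_1+\max u_j^0}.
$$

Since $\beta_j>0$, these inequalities bound $\bar v_j$ from both sides. Choose $M$ such that $\|v\|_\infty<M$ for all fixed points with $0<s\le1$, and $|v^I|<M$ for all $I$.

**The degree.** Consider the bounded, relatively open set

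$$
\mathcal O^I=\big\{(s,v)\in[0,1]\times X:\ \|v\|_\infty<M,\ \ \|U^s(v)-\xi^I\|_1<\delta|\Omega|\big\},
$$

and denote its slices by $\mathcal O_s^I\subset X$. We claim that every fixed point $(s,v)$ in the closure of $\mathcal O^I$ lies in $\mathcal O^I$.

If $s=0$, then $v=v^I$ and the claim holds. If $s>0$, apply (13) to the data $(s\lambda,s\mu)$. For some $I'$,

$$
\|U^s(v)-\xi^{I'}\|_1\le\frac{C_1(sN+s^2N^2)}{s\lambda}\le\frac{C_1(N+N^2)}{\lambda}<\delta|\Omega| .
$$

We also have $\|U^s(v)-\xi^I\|_1\le\delta|\Omega|$, so the separation of the vacua forces $I'=I$. Since $\|v\|_\infty<M$, the claim follows.

The Leray–Schauder homotopy theorem [LS] states that, if a compact homotopy has no fixed point on the relative boundary of a bounded open subset of $[0,1]\times X$, then its degree on the slices is constant. Hence

$$
\deg(\mathrm{Id}-T_1,\mathcal O_1^I,0)=\deg(\mathrm{Id}-T_0,\mathcal O^I_0,0).
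$$

The map $T_0$ takes values in the constants $\mathbb R^n\subset X$. By the reduction property of the degree, the right side is the Brouwer degree of $v\mapsto\lambda F(e^v)+\beta$ on $\mathcal O_0^I\cap\mathbb R^n$. The only zero there is $v^I$, and the Jacobian matrix at that point is $\lambda DF(\eta^I)\operatorname{diag}(\eta^I)$. Since $\det DF$ does not vanish on $B(\xi^I,2\delta)$, Lemma 4(i) gives

$$
\deg(\mathrm{Id}-T_1,\mathcal O_1^I,0)=(-1)^{n-|I|}\ne0 .
$$

The fixed points of $T_1$ in $\mathcal O_1^I$ are exactly the solutions of type $I$. This proves (b).

### 4.3. Part (c)

Here constants may also depend on the vortex data and on $E$. All limits are as $\lambda\to\infty$, uniformly over solutions of type $\{1,\dots,n\}$. Put

$$
H=\sum_j\frac1{P_j}\Big(U_j-R_j-R_j\log\frac{U_j}{R_j}\Big)\ge0 .
$$

Since $R^TP^{-1}L=\mathbf 1^TP^{-1}$, equations (1) and (15) give, in the sense of distributions,

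$$
\Delta H=\mathcal E-4\pi\sum_j\frac{R_j}{P_j}\mu_j .
$$

By (11), the right side has total variation at most $8\pi N$. The bound on the Green kernel then gives $\|H-\bar H\|_2\le C$.

By (3), $H\to0$ in measure. It follows that $\bar H$ is bounded, so $H$ is bounded in $L^2$, and hence $H\to0$ in $L^1$. Off $Z$, the function $H$ is nonnegative and subharmonic. The mean value inequality in isothermal coordinates shows that $H\to0$ locally uniformly on $\Omega\setminus Z$.

Choose an open set $D\supset E$ whose closure misses $Z$. Then $U\to R$ uniformly on the closure of $D$. For large $\lambda$, the quantities $H$, $|U-R|^2$ and $\sum_j|u_j-\log R_j|^2$ are comparable there, and $H\le1$. By (5),

$$
\Delta H\ge\lambda W(U)\ge c\lambda H\quad\text{in }D .
$$

Take $\zeta\in C_c^\infty(D)$ with $\zeta=1$ on $E$, and put $b=e^{-a'\sqrt\lambda\,\zeta}$. For small $a'>0$ and all $\lambda\ge1$,

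$$
\Delta b=\big(a'^2\lambda|\nabla\zeta|^2-a'\sqrt\lambda\,\Delta\zeta\big)b\le c\lambda b .
$$

On $\partial D$ we have $b=1\ge H$. The maximum principle gives $H\le b$ in $D$, so $H\le e^{-a'\sqrt\lambda}$ on $E$. Part (c) follows with any $0<a<a'/2$. ∎

## 5. Proof of Theorem 2

**(a)** Lift the solution to $\mathbb R^2$, with $p$ lifted to the origin. The function $\rho=\rho(U)$ is smooth, satisfies $0\le\rho\le1$, and is $O(|x|^{2m})$ at the origin. By (9) and Lemma 4(ii),

$$
\Delta\log\rho\ge\lambda\sigma/\rho\ge-\kappa\lambda\,\rho(1-\rho). \tag{18}
$$

This holds off the vortex points, and by continuity wherever $\rho>0$.

Fix $0<\alpha<m$ and put $r_\alpha=\alpha\sqrt{2/(\kappa\lambda)}$. For $r>0$ let

$$
b_r(x)=\frac{2|x|^{2\alpha}}{r^{2\alpha}+|x|^{2\alpha}} .
$$

Then $b_r\ge1\ge\rho$ for $|x|\ge r$, and

$$
\Delta\log b_r=-\frac{2\alpha^2}{|x|^2}\,b_r\Big(1-\frac{b_r}2\Big)\qquad(x\ne0).
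$$

The quotient $\rho/b_r$ extends continuously by $0$ at the origin. The function $\omega(r)=\max_{|x|\le r}\rho/b_r$ is continuous and tends to $0$ as $r\to0$.

Suppose that $\omega(r)=1$ for some $r\le r_\alpha$. Then $\log\rho-\log b_r$ has a local maximum in $\mathbb R^2$ at a point $x_0$ with $0<|x_0|\le r$, and $\rho(x_0)=b_r(x_0)=:b\in(0,1]$. Since $2\alpha^2/|x_0|^2\ge\kappa\lambda$, inequality (18) gives

$$
0\ge\Delta(\log\rho-\log b_r)(x_0)\ge-\kappa\lambda b(1-b)+\kappa\lambda b\Big(1-\frac b2\Big)>0 .
$$

This is a contradiction. Hence $\omega(r_\alpha)<1$, and $\rho\le b_{r_\alpha}$ on $\mathbb R^2$. Letting $\alpha\to m$, we obtain

$$
\rho(x)\le2\Big(\frac{\kappa\lambda|x|^2}{2m^2}\Big)^m .
$$

The closed disc of radius $d$ about the origin covers the torus. So $|\Omega|\le\pi d^2$, and $\rho\le2t^m$ on $\Omega$, where $t=\kappa\lambda d^2/(2m^2)$. We also have $\sum_jF_j/P_j=U^TSU-\rho\ge-\rho$. By (8) and $\kappa\ge1$,

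$$
4\pi m\le4\pi\sum_j\frac{R_jN_j}{P_j}\le\lambda\int_\Omega\rho\le2\pi\lambda d^2t^m\le4\pi m^2t^{m+1}.
$$

Thus $t^{m+1}\ge1/m\ge2^{-m-1}$. So $t\ge1/2$, which is the assertion.

**(b)** For integers $N\ge1$ we have $N+N^2\le2N^2$, so Theorem 1 gives the upper bound. The lower bound is trivial if $N<n$. If $N\ge n$, place $\lfloor N/n\rfloor$ vortices of each component at one point, place the rest anywhere, and apply (a).

**(c)** Fix data satisfying (2). The data $(s\lambda,s\mu)$ also satisfy (2) for $0<s\le1$. The corresponding solutions are the fixed points of $T_s$, and each lies in some $\mathcal O_s^I$. By compactness of $T$, the fixed points in $\mathcal O_s^I$ converge to $v^I$ as $s\to0$.

The derivative $D_vT_s(v)$ is continuous in $(s,v)$ in operator norm, because the multiplier $DF(U^s(v))\operatorname{diag}(U^s(v))$ is continuous with values in $L^2$. Moreover,

$$
\big(\mathrm{Id}-D_vT_0(v^I)\big)w=(w-\bar w)+\lambda DF(\eta^I)\operatorname{diag}(\eta^I)\,\bar w ,
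$$

and this operator is invertible. By the implicit function theorem, $T_s$ has exactly one fixed point near $v^I$ for small $s$. So for small $s>0$ there are exactly $2^n$ solutions. ∎

## 6. Proof of Theorem 3

In this section constants may also depend on $\lambda$ and on the vortex data. Since $AL=P^{-1}$,

$$
\mathcal J'(v)=-A\,r(v),\qquad r(v):=\Delta v-L(\lambda F(U)+\beta).
$$

By Moser–Trudinger, $\mathcal J$ is of class $C^1$. We may therefore replace the $v^k$ by smooth functions at $H^1$ distance tending to zero, keeping $\mathcal J'(v^k)\to0$. Then $U\in W^{2,q}$ for some $q>1$, as in Section 2.2.

We drop the index $k$ and write $r=r(v)$ and $\epsilon=\|r\|_{H^{-1}}\to0$. Off $Z$ we have $\Delta u=\lambda LF(U)+r$.

**Step 1: the nonlinearity does not concentrate.** Fix a smooth convex function $\gamma$ with $\gamma=0$ on $(-\infty,\log2]$ and $\gamma'=1$ on $[\log3,\infty)$. With $h$ and $\theta_j$ as in (9), put

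$$
\psi_j=\gamma'(h)\theta_j\in[0,1],\qquad \mathcal D=\gamma''(h)|\nabla h|^2+\gamma'(h)\sum_j\theta_j|\nabla u_j-\nabla h|^2\ge0 .
$$

Both $\gamma(h)$ and $\psi_j$ vanish where $\rho\le2$, so they are smooth functions of $U$. By (9),

$$
\Delta\gamma(h)=\mathcal D+\lambda\gamma'(h)\frac\sigma\rho+\psi\cdot r,
$$

$$
\nabla\psi_j=\gamma''(h)\theta_j\nabla h+\gamma'(h)\theta_j(\nabla u_j-\nabla h).
$$

The first identity shows that $\mathcal D$ is integrable. Since $\gamma'$ and $\gamma''$ are bounded, the second gives $|\nabla\psi|^2\le C\mathcal D$. Integrating the first, we get

$$
\int\mathcal D+\lambda\int\gamma'(h)\frac\sigma\rho\le\epsilon\|\psi\|_{H^1}\le C\epsilon\Big(1+\Big(\int\mathcal D\Big)^{1/2}\Big)\le\int\mathcal D+C(\epsilon+\epsilon^2).
$$

By Lemma 4(ii), $\gamma'(h)\sigma/\rho$ is nonnegative, and it is at least $\frac23\rho^2$ where $\rho\ge3$. Hence

$$
\int_{\{\rho\ge3\}}\rho^2\longrightarrow0 . \tag{19}
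$$

**Step 2: higher integrability.** Write $\lambda LF(U)=f_1+f_2$, where $f_1$ and $f_2$ are the restrictions to $\{\rho<3\}$ and $\{\rho\ge3\}$. Then $\|f_1\|_\infty\le C$, and $\|f_2\|_1\to0$ by (19). We have

$$
v-\bar v=Gf_1+Gf_2+Gr .
$$

The first term is uniformly bounded. The third tends to zero in $H^1$, so $\int e^{8|Gr|}\le C$ by Moser–Trudinger.

For the second term we use the argument of [BM]. If $0<8\|f_2\|_1\le2\pi$, the bound on the Green kernel and Jensen's inequality give

$$
e^{8|Gf_2(x)|}\le\int_\Omega\frac{C}{\operatorname{dist}(x,y)}\,\frac{|f_2(y)|}{\|f_2\|_1}\,dy .
$$

Thus $\int e^{8|Gf_2|}\le C$ for large $k$. This is also true if $f_2=0$.

By the Cauchy–Schwarz inequality, $e^{|v-\bar v|}$ is bounded in $L^4$. Since $u^0_j$ is bounded above,

$$
\|U_j\|_4\le Ce^{\bar v_j}. \tag{20}
$$

Jensen's inequality and (19) give $e^{\bar v_j}\le\overline{U_j}\le C$. So $U$ is bounded in $L^4$, and $F(U)$ is bounded in $L^2$.

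**Step 3: compactness.** In the identity $v-\bar v=\lambda L\,GF(U)+Gr$, the first term on the right is bounded in $H^2$ and the second tends to zero in $H^1$. Hence $v-\bar v$ is relatively compact in $H^1$.

It remains to bound $\bar v$ from below. We have $\lambda\overline{F(U)}+\beta=-L^{-1}\bar r\to0$. For large $k$, the Cauchy–Schwarz inequality and (20) give

$$
0<\frac{\beta_j|\Omega|}{2\lambda}\le\int|F_j(U)|\le\|U_j\|_2\,\|(LU)_j-1\|_2\le Ce^{\bar v_j}.
$$

So $\bar v$ is bounded, and a subsequence of $v^k$ converges in $H^1$. ∎

## References

[BM] H. Brezis and F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, *Comm. Partial Differential Equations* 16 (1991), 1223–1253.

[CY] L. Caffarelli and Y. Yang, Vortex condensation in the Chern–Simons Higgs model: an existence theorem, *Comm. Math. Phys.* 168 (1995), 321–336.

[CK] K. Choe and N. Kim, Blow-up solutions of the self-dual Chern–Simons–Higgs vortex equation, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 25 (2008), 313–338.

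[D] G. Dunne, *Self-Dual Chern–Simons Theories*, Lecture Notes in Physics m36, Springer, 1995.

[FLL] Y.-W. Fan, Y. Lee and C.-S. Lin, Mixed type solutions of the $SU(3)$ models on a torus, *Comm. Math. Phys.* 343 (2016), 233–271.

[F] L. Fontana, Sharp borderline Sobolev inequalities on compact Riemannian manifolds, *Comment. Math. Helv.* 68 (1993), 415–454.

[HLY] X. Han, C.-S. Lin and Y. Yang, Resolution of Chern–Simons–Higgs vortex equations, *Comm. Math. Phys.* 343 (2016), 701–724; arXiv:1503.08330.

[HT1] X. Han and G. Tarantello, Doubly periodic self-dual vortices in a relativistic non-Abelian Chern–Simons model, *Calc. Var. Partial Differential Equations* 49 (2014), 1149–1176.

[HT2] X. Han and G. Tarantello, Multiple solutions for the non-Abelian Chern–Simons–Higgs vortex equations, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 36 (2019), 1401–1430; arXiv:1805.09970.

[HY] X. Han and Y. Yang, Relativistic Chern–Simons–Higgs vortex equations, *Trans. Amer. Math. Soc.* 368 (2016), 3565–3590.

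[LS] J. Leray and J. Schauder, Topologie et équations fonctionnelles, *Ann. Sci. École Norm. Sup.* 51 (1934), 45–78.

[LY] C.-S. Lin and S. Yan, Bubbling solutions for the $SU(3)$ Chern–Simons model on a torus, *Comm. Pure Appl. Math.* 66 (2013), 991–1027.

[LT] G. Lusztig and J. Tits, The inverse of a Cartan matrix, *An. Univ. Timişoara Ser. Ştiinţ. Mat.* 30 (1992), 17–23.

[Ma] J. Mawhin, *Topological Degree Methods in Nonlinear Boundary Value Problems*, CBMS Regional Conference Series 40, Amer. Math. Soc., 1979.

[Mo] L. Modica, The gradient theory of phase transitions and the minimal interface criterion, *Arch. Rational Mech. Anal.* 98 (1987), 123–142.

[NT] M. Nolasco and G. Tarantello, Vortex condensates for the $SU(3)$ Chern–Simons theory, *Comm. Math. Phys.* 213 (2000), 599–639.

[T] G. Tarantello, Multiple condensate solutions for the Chern–Simons–Higgs theory, *J. Math. Phys.* 37 (1996), 3769–3796.
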